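\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hk{\mathcal{K}}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\hr{\mathcal{R}}

\begin{document}
\title{\bf\Large A minimum degree version of the Katona Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{F}$ be a family of subsets of an $n$-set. Call it $u$-union if $|F\cup F'|\leq u$ for all $F,F'\in\mathcal{F}$. Katona found the largest such families, and Daykin asked how large their minimum degree can be. We answer this question for all $n\geq u+3$: no $u$-union family has larger minimum degree than the Katona family. Equivalently, for $t\geq 3$ the Katona family has the largest diversity among $t$-intersecting families. For $t=1$ this is known to be false. For $t=2$ it is true when $n$ is even, and the case of odd $n$ is left open.
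\end{abstract}

\section{Introduction}

Put $[n]=\{1,\ldots,n\}$. We write $2^{[n]}$ for its power set and $\binom{[n]}{k}$ for the family of its $k$-subsets. For $\hf\subset 2^{[n]}$ and $i\in[n]$ set
\[
\hf^{(k)}=\hf\cap\binom{[n]}{k},\quad \hf(i)=\{F\setminus\{i\}\colon i\in F\in\hf\},\quad \hf(\bar i)=\{F\in\hf\colon i\notin F\}.
\]
The {\it minimum degree}, the {\it maximum degree} and the {\it diversity} of $\hf$ are
\[
\delta(\hf)=\min_i|\hf(i)|,\quad \Delta(\hf)=\max_i|\hf(i)|,\quad \gamma(\hf)=\min_i|\hf(\bar i)|=|\hf|-\Delta(\hf).
\]

We say that $\hf$ is {\it $u$-union} if $|F\cup F'|\leq u$ for all $F,F'\in\hf$. It is {\it $t$-intersecting} if $|F\cap F'|\geq t$ for all $F,F'\in\hf$, and for $t=1$ we just say {\it intersecting}. Passing to complements turns $(n-t)$-union families into $t$-intersecting families, and minimum degree into diversity.

\begin{defn}[Katona families]
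\[
\hk(n,2s)=\{F\subset[n]\colon |F|\leq s\},\quad \hk(n,2s+1)=\{F\subset[n]\colon |F\setminus\{1\}|\leq s\}.
\]
\end{defn}

The following result is one of the cornerstones of extremal set theory.

\begin{thm}[\cite{Katona}]\label{thm-katona}
Let $n>u\geq 0$. If $\hf\subset 2^{[n]}$ is $u$-union then $|\hf|\leq|\hk(n,u)|$.
\end{thm}

In 1978 Daykin raised the corresponding question for degrees.

\begin{prob}[\cite{D}, cf.\ \cite{FK}]\label{prob}
Suppose that any $r$ members of $\hf\subset 2^{[n]}$ cover at most $n-t$ elements. How large can $\delta(\hf)$ be?
\end{prob}

For $r\geq 3$ and $t=1$ he conjectured that the answer is $2^{n-r-1}$. This was proved for $r\geq 25$ by Daykin and Frankl \cite{DF}, for $r\geq 5$ by Frankl \cite{F91}, and recently for $r=4$ by Frankl and Wang \cite{FW4}. For $r\geq 5$ the answer is known whenever $t\leq 2^r-2r$ (cf.\ \cite{FK}).

The present paper is about the case $r=2$. For $t=1$ and odd $n$, Huang \cite{Huang} conjectured that the Katona family is optimal. Chen and Jin \cite{CJ} disproved this. In fact, Frankl and Kupavskii \cite{FK} showed that for $t=1$ the maximum is $\left(1-\Theta(\frac{\log n}{n})\right)2^{n-2}$, whereas the Katona family gives only $\left(1-\Theta(n^{-1/2})\right)2^{n-2}$. For $t\geq 2$ they discuss the lower bound coming from the Katona families. We are not aware of an earlier exact solution for any $t\geq 2$.

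In the uniform setting, the Erd\H{o}s--Ko--Rado Theorem \cite{EKR} says that an intersecting $\hg\subset\binom{[n]}{k}$ with $n\geq 2k$ has at most $\binom{n-1}{k-1}$ members. Its degree version is due to Huang and Zhao.

\begin{thm}[\cite{HZ}]\label{thm-hz}
Let $n>2k$. If $\hg\subset\binom{[n]}{k}$ is intersecting then $\delta(\hg)\leq\binom{n-2}{k-2}$.
\end{thm}

Let us state our main result.

\begin{thm}\label{thm-main}
Let $s\geq 1$ and $n\geq 2s+4$. Suppose that $\hf\subset 2^{[n]}$ is $(2s+1)$-union. Then
\begin{align}\label{ineq-main}
\delta(\hf)\leq\delta(\hk(n,2s+1))=2\sum_{0\leq j<s}\binom{n-2}{j}.
\end{align}
\end{thm}

Adding all sets of size less than $k$ to an intersecting family of $k$-sets produces a $(2k-1)$-union family. Hence Theorem \ref{thm-main} contains the case $n\geq 2k+2$ of Theorem \ref{thm-hz}.

The even case is much easier because $\hk(n,2s)$ is regular. It follows by averaging from a recent inequality of Chang, Frankl and Wang \cite{CFW}.

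\begin{prop}\label{prop-even}
Let $s\geq 1$ and $n\geq 2s+2$. Suppose that $\hf\subset 2^{[n]}$ is $2s$-union. Then
\[
\delta(\hf)\leq\delta(\hk(n,2s))=\sum_{0\leq j<s}\binom{n-1}{j}.
\]
\end{prop}

Together the two statements solve Problem \ref{prob} for $r=2$ and all $t\geq 3$.

\begin{cor}
Let $t\geq 2$ and $n\geq t+2$. Suppose that $t\geq 3$ or that $n$ is even. Then the maximum diversity of a $t$-intersecting family $\hf\subset 2^{[n]}$ equals $\delta(\hk(n,n-t))$.
\end{cor}

In the odd case the average degree of the Katona family exceeds its minimum degree, so averaging does not suffice. We show that in a counterexample the degrees have only a small total excess over the bound \eqref{ineq-main}, and that the layer $\hf^{(s+1)}$ alone would force a larger excess. Combining averaging with a stability theorem is the approach used by Kupavskii \cite{Ku} for uniform families. For $n=2s+4$ we also need the eigenvalue estimate behind \cite{HZ}.

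Section 2 collects the tools and contains the proof of Proposition \ref{prop-even}. Theorem \ref{thm-main} is proved for $n\geq 2s+5$ in Section 3 and for $n=2s+4$ in Section 4. Section 5 discusses the remaining case.

\section{Some tools}

A family is a {\it complex} if it contains all subsets of its members. Adding subsets of members preserves the $u$-union property and decreases no degree. Thus it is enough to deal with complexes.

We use the following case of Katona's intersecting shadow theorem.

\begin{thm}[\cite{Katona}]\label{thm-shadow}
Let $1\leq t\leq a$ and let $\ha$ be a $t$-intersecting family of $a$-sets. Then at least $\frac{a}{a-t+1}|\ha|$ sets of size $a-t+1$ are contained in members of $\ha$.
\end{thm}

The next consequence also goes back to \cite{Katona}.

\begin{lem}\label{lem-layers}
Let $1\leq\ell<k$ and $m\geq 2k$. Let $\hh\subset 2^{[m]}$ be $(2k-1)$-union and put $\hr=\binom{[m]}{k-\ell}\setminus\hh$. Then
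\begin{align}\label{ineq-layers}
|\hr|\geq\frac{m-k-\ell}{k-\ell}\,|\hh^{(k+\ell)}|\geq|\hh^{(k+\ell)}|.
\end{align}
\end{lem}

\begin{proof}
The complements of the members of $\hh^{(k+\ell)}$ have size $m-k-\ell$ and form an $(m-2k+1)$-intersecting family. A $(k-\ell)$-subset of such a complement covers $2k$ elements together with a member of $\hh$, so it lies in $\hr$. Now apply Theorem \ref{thm-shadow}.
\end{proof}

For an up-set $\ha\subset 2^{[n]}$ let $\mu(\ha)=2^{-n}|\ha|$, and let
\[
I[\ha]=2^{1-n}\sum_{i\in[n]}\left(|\ha(i)|-|\ha(\bar i)|\right)
\]
be its total influence.

\begin{thm}[{\cite[Section 3.2]{CFW}}]\label{thm-cfw}
Let $2\leq t\leq m\leq n$ with $m\equiv t\pmod 2$, and put $\ha_m=\{A\subset[n]\colon |A\cap[m]|\geq\frac{m+t}{2}\}$. Then every $t$-intersecting up-set $\ha\subset 2^{[n]}$ satisfies
\[
I[\ha]-I[\ha_m]\geq\frac{2(m+t(t-2))}{t-1}\left(\mu(\ha)-\mu(\ha_m)\right).
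\]
\end{thm}

We need this in terms of the degree sum $w(\hf)=\sum_i|\hf(i)|=\sum_{F\in\hf}|F|$.

\begin{cor}\label{cor-w}
Let $t=n-u\geq 2$, and let $\varepsilon\in\{0,1\}$ satisfy $\varepsilon\equiv u\pmod 2$. Let $\hf\subset 2^{[n]}$ be a $u$-union complex and put $\hk=\hk(n,u)$. Then
\begin{align}\label{ineq-w}
w(\hk)-w(\hf)\geq\frac{(t-2)u+\varepsilon}{2(t-1)}\left(|\hk|-|\hf|\right).
\end{align}
\end{cor}

\begin{proof}
Let $\ha$ consist of the complements of the members of $\hf$, and take $m=n-\varepsilon$. Then $\ha$ is a $t$-intersecting up-set with $2^{n-1}I[\ha]=n|\hf|-2w(\hf)$. Up to isomorphism, $\ha_m$ arises from $\hk$ in the same way. Multiplying the inequality of Theorem \ref{thm-cfw} by $2^{n-1}$ and rearranging gives
\[
2\left(w(\hk)-w(\hf)\right)\geq\left(n-\frac{n-\varepsilon+t(t-2)}{t-1}\right)\left(|\hk|-|\hf|\right).
\]
The coefficient on the right equals $\frac{(t-2)u+\varepsilon}{t-1}$.
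\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-even}]
We may assume that $\hf$ is a complex. By Theorem \ref{thm-katona} and \eqref{ineq-w},
\[
n\delta(\hf)\leq w(\hf)\leq w(\hk(n,2s))=n\delta(\hk(n,2s)).\qedhere
\]
\end{proof}

Let us turn to uniform families. The following is a case of Frankl's maximum degree theorem \cite{F87}, in the form given by Kupavskii and Zakharov.

\begin{thm}[\cite{F87,KZ}]\label{thm-kz}
Let $n>2k\geq 6$ and let $\hg\subset\binom{[n]}{k}$ be intersecting. If $\gamma(\hg)\geq\binom{n-4}{k-3}$ then
\[
|\hg|\leq\binom{n-1}{k-1}-\binom{n-4}{k-1}+\binom{n-4}{k-3}.
\]
\end{thm}

Families $\ha\subset\binom{[m]}{a}$ and $\hb\subset\binom{[m]}{b}$ are {\it cross-intersecting} if every member of $\ha$ meets every member of $\hb$. Suppose that this holds and that $m\geq a+b$. Choosing a disjoint $a$-set and $b$-set at random shows that
\begin{align}\label{ineq-cross}
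|\ha|\Big/\binom{m}{a}+|\hb|\Big/\binom{m}{b}\leq 1.
\end{align}
Moreover, by Hilton's Lemma \cite{Hilton}, the first $|\ha|$ $a$-sets and the first $|\hb|$ $b$-sets in lexicographic order are again cross-intersecting. We combine these two facts in the manner of \cite[Section 2]{FWC}; see also \cite{KZ,Ku}.

\begin{lem}\label{lem-dich}
Let $n>2k\geq 6$ and let $\hg\subset\binom{[n]}{k}$ be intersecting. Put $d=\binom{n-1}{k-1}-|\hg|$. Then
\[
d\geq\frac{n-2k}{n-2}\binom{n-2}{k-1}\qquad\mbox{or}\qquad d\geq\frac{(n-2k)(n-3)}{(k-1)(k-2)}\,\gamma(\hg).
\]
\end{lem}

\begin{proof}
If $\gamma(\hg)\geq\binom{n-4}{k-3}$ then Theorem \ref{thm-kz} gives
\[
d\geq\binom{n-4}{k-1}-\binom{n-4}{k-3}=\frac{n-2k}{n-2}\binom{n-2}{k-1}.
\]

Otherwise let $n$ be an element of maximum degree. Replace the cross-intersecting families $\hg(n)$ and $\hg(\bar n)$ by lexicographic initial segments $\ha$ and $\hb$ of the same sizes on $[n-1]$. Since $|\hb|<\binom{n-4}{k-3}$, all members of $\hb$ contain $[3]$. Apply \eqref{ineq-cross} on $[4,n-1]$ to $\{A\in\ha\colon A\cap[3]=\emptyset\}$ and $\{B\setminus[3]\colon B\in\hb\}$. It shows that at least $\rho|\hb|$ sets of size $k-1$ are missing from $\ha$, where
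\[
\rho=\frac{\binom{n-4}{k-1}}{\binom{n-4}{k-3}}=\frac{(n-k-1)(n-k-2)}{(k-1)(k-2)}=1+\frac{(n-2k)(n-3)}{(k-1)(k-2)}.
\]
Consequently $d=\binom{n-1}{k-1}-|\ha|-|\hb|\geq(\rho-1)\gamma(\hg)$.
\end{proof}

Our last tool says that the degrees of a large intersecting family have large variance. The computation follows \cite{HZ}.

\begin{lem}\label{lem-var}
Let $n=2k+2$, $k\geq 3$, and let $\hg\subset\binom{[n]}{k}$ be intersecting. Put $d=\binom{n-1}{k-1}-|\hg|$, $E=\binom{n-2}{k-1}$ and $V=\sum_i\left(|\hg(i)|-\frac{k|\hg|}{n}\right)^2$. Then
\begin{align}\label{ineq-var}
\frac{V}{E^2}\geq\left(1-\frac1n\right)\left(1-\frac{k+2}{2k+1}\cdot\frac dE\right)\left(1-\frac{k(k^2+2)}{4k^2-1}\cdot\frac dE\right).
\end{align}
\end{lem}

\begin{proof}
The Kneser graph on $\binom{[n]}{k}$ has eigenvalues $(-1)^j\binom{n-k-j}{k-j}$, $0\leq j\leq k$, with eigenspaces $U_j$ (cf.\ \cite{Lovasz}). Here $U_0$ consists of the constants, and $U_0\oplus U_1$ is spanned by the indicator vectors of the $n$ stars. After dividing by the degree, the eigenvalue on $U_1$ is $-a$ and those on $U_j$, $j\geq 2$, are at least $-b$, where
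\[
a=\frac{k}{k+2},\qquad b=\frac{(k-1)(k-2)}{(k+1)(k+2)}.
\]

Let $f_j$ be the projection of the indicator vector of $\hg$ to $U_j$. Then $\|f_0\|^2=|\hg|^2/\binom nk$. The Gram matrix of the stars is $E\cdot I+\binom{n-2}{k-2}J$, whence $\|f_1\|^2=V/E$. As $\hg$ spans no edge,
\[
0\geq\|f_0\|^2-a\|f_1\|^2-b\left(|\hg|-\|f_0\|^2-\|f_1\|^2\right).
\]
Put $S=\binom{n-1}{k-1}$. We have $|\hg|/\binom nk=\frac kn(1-\frac dS)$ and $(1+b)\frac kn-b=\frac{n-k}{n}(a-b)$. Therefore
\[
\frac VE\geq\frac{|\hg|}{a-b}\left((1+b)\frac{|\hg|}{\binom nk}-b\right)=\frac{n-k}{n}S\left(1-\frac dS\right)\left(1-\frac{(1+b)a}{a-b}\cdot\frac dS\right).
\]
Finally, $S=\frac{n-1}{n-k}E=\frac{2k+1}{k+2}E$ and $\frac{(1+b)a}{a-b}=\frac{k(k^2+2)}{(2k-1)(k+2)}$. Substituting these yields \eqref{ineq-var}.
\end{proof}

\section{Proof of Theorem \ref{thm-main} for $n\geq 2s+5$}

Throughout this section and the next we put
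\[
k=s+1,\quad t=n-2k+1\geq 3,\quad \hk=\hk(n,2k-1),\quad E=\binom{n-2}{k-1}.
\]
Arguing by contradiction, let $\hf$ be a $(2k-1)$-union complex with $\delta(\hf)>\delta(\hk)$. The layer $\hg=\hf^{(k)}$ is intersecting.

If $k=2$ then $\delta(\hf)\geq 3$, so every element lies in at least two edges of the graph $\hg$. An intersecting graph is a star or a triangle, so this is impossible for $n\geq 6$. From now on $k\geq 3$.

The family $\hk$ consists of all sets of size less than $k$ and the $k$-sets containing $1$. Let us record how $\hf$ differs from it. For $1\leq\ell<k$ define
\[
\hb_\ell=\hf^{(k+\ell)},\qquad \hr_\ell=\binom{[n]}{k-\ell}\setminus\hf,
\]
and set
\[
d=\binom{n-1}{k-1}-|\hg|,\qquad e=\sum_{1\leq\ell<k}\left(|\hr_\ell|-|\hb_\ell|\right).
\]
Then $|\hk|-|\hf|=d+e$. The Erd\H{o}s--Ko--Rado Theorem gives $d\geq 0$. By \eqref{ineq-layers},
\begin{align}\label{ineq-rb}
|\hr_\ell|-|\hb_\ell|\geq\frac{t-1}{k-\ell}|\hb_\ell|,
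\end{align}
and in particular $e\geq 0$.

Define the {\it excess} of $i$ by $x_i=|\hf(i)|-\delta(\hk)$, and let $X=\sum_i x_i$. By assumption every $x_i$ is positive. Set
\[
\kappa=\frac{(t-2)(2k-1)+1}{2(t-1)}.
\]
Note that $\kappa$ increases with $t$ and equals $k/2$ for $t=3$.

\begin{claim}
The following inequalities hold.
\begin{align}
x_i&\geq|\hg(i)|-\binom{n-2}{k-2}-e\quad\mbox{for all }i\in[n],\label{ineq-x}\\[3pt]
X&\leq E-\kappa(d+e),\label{ineq-X1}\\[3pt]
X&\leq E-kd+\sum_{1\leq\ell<k}(2\ell+1-t)|\hb_\ell|.\label{ineq-X2}
\end{align}
\end{claim}

\begin{proof}
The family $\hf(\bar i)$ is $(2k-1)$-union on $n-1\geq 2k$ elements. By Lemma \ref{lem-layers}, $|\hr_\ell(\bar i)|\geq|\hb_\ell(\bar i)|$. Hence
\[
|\hr_\ell(i)|-|\hb_\ell(i)|\leq|\hr_\ell|-|\hb_\ell|.
\]
Comparing $\hf$ with $\hk$ layer by layer, we get
\[
x_i=|\hg(i)|-\binom{n-2}{k-2}-\sum_\ell\left(|\hr_\ell(i)|-|\hb_\ell(i)|\right),
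\]
and \eqref{ineq-x} follows.

In $\hk$ the element $1$ has degree $\delta(\hk)+E$ and all others have degree $\delta(\hk)$. Thus $X=E-(w(\hk)-w(\hf))$, and \eqref{ineq-X1} is a restatement of \eqref{ineq-w}. On the other hand,
\[
w(\hk)-w(\hf)=kd+\sum_\ell\left((k-\ell)|\hr_\ell|-(k+\ell)|\hb_\ell|\right).
\]
By \eqref{ineq-layers} the $\ell$th term of the sum is at least $(n-2k-2\ell)|\hb_\ell|=(t-1-2\ell)|\hb_\ell|$. This proves \eqref{ineq-X2}.
\end{proof}

Next we show that $\hg$ is considerably smaller than a full star.

\begin{claim}
\begin{align}\label{ineq-d}
d\geq\frac{t-1}{2k+t-3}\,E.
\end{align}
\end{claim}

\begin{proof}
Inequality \eqref{ineq-d} is the first alternative of Lemma \ref{lem-dich}. If it fails, then the second alternative and $n\geq 2k+2$ give
\[
(\kappa-1)d\geq\frac{k-2}{2}\cdot\frac{2(2k-1)}{(k-1)(k-2)}\,\gamma(\hg)\geq\gamma(\hg).
\]
Choose $i$ with $|\hg(i)|=\Delta(\hg)=\binom{n-1}{k-1}-d-\gamma(\hg)$. By \eqref{ineq-x} and $\kappa\geq 1$,
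\[
x_i\geq E-d-\gamma(\hg)-e\geq E-\kappa(d+e).
\]
All other excesses are positive, so $X>x_i$. This contradicts \eqref{ineq-X1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $n\geq 2s+5$]
Here $t\geq 4$. We distinguish two cases.

\medskip
{\bf Case 1.} $t\geq 5$.
\medskip

For $k\geq 3$ we have $(t-2)(2k-3)\geq 6k-9\geq 4k-3$. This is equivalent to $(t-2)(2k-1)+1\geq 2(2k+t-3)$. Hence \eqref{ineq-d} yields $\kappa d\geq E$. Then \eqref{ineq-X1} gives $X\leq 0$, a contradiction.

\medskip
{\bf Case 2.} $t=4$.
\medskip

Now $\kappa=\frac{4k-1}{6}$, and \eqref{ineq-d} reads $d\geq\frac{3E}{2k+1}$. From $X>0$ and \eqref{ineq-X1} we infer that
\[
e<\frac{6E}{4k-1}-\frac{3E}{2k+1}=\frac{9E}{(4k-1)(2k+1)}.
\]
By \eqref{ineq-rb} and $(2\ell-3)(k-\ell)\leq\frac{(2k-3)^2}{8}$,
\[
\sum_\ell(2\ell-3)|\hb_\ell|\leq\frac{(2k-3)^2}{24}\,e<\frac{3(2k-3)^2}{8(4k-1)(2k+1)}\,E<\frac{3}{16}E.
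\]
Also $kd\geq\frac{3k}{2k+1}E\geq\frac97E$. Thus \eqref{ineq-X2} gives $X<\left(1-\frac97+\frac3{16}\right)E<0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-main} for $n=2s+4$}

We keep the notation of Section 3. Now $t=3$, $n=2k+2$ and $\kappa=k/2$, and \eqref{ineq-d} says that $d\geq E/k$. Let us first dispose of small $k$.

\begin{claim}\label{claim-small}
$k\geq 6$.
\end{claim}

\begin{proof}
Suppose that $\hb_2=\emptyset$. As $\hf$ is a complex, $\hb_\ell=\emptyset$ for all $\ell\geq 2$. Then \eqref{ineq-X2} gives $X\leq E-kd\leq 0$, which is impossible. So we can fix $Q\in\hf$ with $|Q|=k+2$. Put $Z=[n]\setminus Q$. Then $|Z|=k$, and every member of $\hf$ has at most $k-3$ elements in $Z$.

If $k=3$, the elements of $Z$ have degree $0$. If $k=4$, they have degree at most $2^6<74=\delta(\hk)$. Both conclusions contradict our assumption.

Let $k=5$, so that $|Q|=7$ and $\delta(\hk)=352$. For $P\subset Z$ define
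\[
\hf_P=\{F\cap Q\colon F\in\hf,\ F\cap Z=P\}.
\]
Let $P,P'\subset Z$ be disjoint with $|P|+|P'|\geq 3$. Since $\hf$ is $9$-union, no member of $\hf_P$ has its complement in $Q$ belonging to $\hf_{P'}$. Hence $|\hf_P|+|\hf_{P'}|\leq 128$. Let $a_j$ be the average of $|\hf_P|$ over the $j$-subsets $P$ of $Z$. Averaging over disjoint pairs gives $a_1+a_2\leq 128$ and $a_2\leq 64$. The average degree of the elements of $Z$ is therefore $a_1+4a_2\leq 320<352$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} for $n=2s+4$]
Put $D=d+e$, and define $\varphi$ and $\theta$ by
\[
d=\frac{2\varphi}{k}E,\qquad D=\frac{2\theta}{k}E.
\]
By \eqref{ineq-X1} we have $0<X\leq(1-\theta)E$. Together with $d\geq E/k$ this shows that $\frac12\leq\varphi\leq\theta<1$. We shall estimate the quantity $V$ of Lemma \ref{lem-var} from both sides.

By Claim \ref{claim-small},
\[
1-\frac1n\geq\frac{13}{14},\qquad \frac{2(k+2)}{k(2k+1)}\leq\frac{8}{39},\qquad \frac{2(k^2+2)}{4k^2-1}\leq\frac{76}{143}<\frac{8}{15}.
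\]
Thus \eqref{ineq-var} implies
\begin{align}\label{ineq-low}
\frac{V}{E^2}\geq\frac{13}{14}\cdot\frac{31}{39}\left(1-\frac{8\varphi}{15}\right)=\frac{31}{90}+\frac{124}{315}(1-\varphi).
\end{align}

For the upper bound set
\[
y_i=E-|\hg(\bar i)|=|\hg(i)|-\binom{n-2}{k-2}+d.
\]
The Erd\H{o}s--Ko--Rado Theorem applied to $\hg(\bar i)$ gives $y_i\geq 0$, while \eqref{ineq-x} gives $y_i\leq D+x_i$. Consequently
\[
y_i^2=Dy_i+y_i(y_i-D)\leq Dy_i+(D+x_i)x_i.
\]
Let $\bar y$ be the average of the $y_i$. The numbers $y_i$ differ from the degrees of $\hg$ by a constant, so
\begin{align}\label{ineq-V}
V=\sum_i y_i^2-n\bar y^2\leq n\bar y(D-\bar y)+X(X+D).
\end{align}
Since $\sum_i y_i=E+(n-k)d$ and $2\varphi\geq 1$, we have
\[
\bar y=\frac{k+2\varphi(k+2)}{k(2k+2)}\,E\geq\frac{1+2\varphi}{2k}\,E\geq\frac Ek>\frac D2.
\]
The function $y(D-y)$ is decreasing for $y\geq D/2$. Hence in \eqref{ineq-V} we may replace $\bar y$ by $\frac{1+2\varphi}{2k}E$. Using $4\theta-1-2\varphi\geq 0$, $\frac{n}{4k^2}\leq\frac{7}{72}$ and $\frac2k\leq\frac13$, we arrive at
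\[
\frac{V}{E^2}\leq U(\theta):=\frac{7}{72}(1+2\varphi)(4\theta-1-2\varphi)+(1-\theta)\left(1-\frac{2\theta}{3}\right).
\]

As $U$ is convex, $U(\theta)\leq\max\{U(\varphi),U(1)\}$. The expression
\[
U(\varphi)=\frac{7}{72}(4\varphi^2-1)+(1-\varphi)\left(1-\frac{2\varphi}{3}\right)
\]
is convex in $\varphi$. It equals $\frac13$ at $\varphi=\frac12$ and $\frac7{24}$ at $\varphi=1$, so $U(\varphi)\leq\frac13$. Furthermore,
\[
U(1)=\frac{7}{72}\left(3+4\varphi(1-\varphi)\right)\leq\frac{7}{24}+\frac{7}{18}(1-\varphi).
\]
We conclude that
\[
\frac{V}{E^2}\leq\frac13+\frac{7}{18}(1-\varphi).
\]
Since $\frac13<\frac{31}{90}$ and $\frac{7}{18}<\frac{124}{315}$, this contradicts \eqref{ineq-low}. The proof of Theorem \ref{thm-main} is complete.
\end{proof}

\section{Concluding remarks}

We have determined the maximum of $\delta(\hf)$ over $(n-t)$-union families for all $t\geq 3$, and for $t=2$ when $n$ is even. We could not settle the case $t=2$ with $n=2s+3$ odd. There Corollary \ref{cor-w} still gives $w(\hf)\leq w(\hk(n,2s+1))$ for every $(2s+1)$-union complex, whence
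\[
\delta(\hf)\leq\delta(\hk(n,2s+1))+\frac1n\binom{n-2}{s}.
\]
Our argument does not remove the last term, because the coefficient $\kappa$ in \eqref{ineq-X1} drops from $k/2$ to $1/2$. If no member of $\hf$ has more than $s+1$ elements, then \eqref{ineq-main} follows from Theorem \ref{thm-hz}. We expect that this restriction is unnecessary.

\begin{conj}
Inequality \eqref{ineq-main} also holds for $n=2s+3$.
\end{conj}

This would show that $t=1$ is the only case in which the Katona family fails to maximize the diversity.

\end{document}
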